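\documentclass[11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathcal E}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title[Harmonic extension of Weil--Petersson homeomorphisms]{A short proof of the harmonic characterization of Weil--Petersson homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Diaf, Markovi\'c and Mesbah proved that a circle homeomorphism is Weil--Petersson if and only if its quasiconformal harmonic extension has square-integrable Beltrami coefficient. We give a short proof. We pull a competitor towards the harmonic map along geodesics until its distance lies below an explicit barrier. An integration by parts shows that this does not increase the anti-holomorphic energy, so the harmonic map minimizes that energy. Applying this first to the inverse homeomorphism and then to the homeomorphism itself gives the theorem. Nothing about the Weil--Petersson class is used beyond its definition.
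\end{abstract}

\maketitle

\section{Introduction}

Give the unit disk $\D$ the hyperbolic metric $\rho\,|dz|$, where $\rho=2/(1-|z|^2)$, with area form $dA=\rho^2dx\,dy$. A circle homeomorphism $\varphi$ is \emph{quasisymmetric} if it has a quasiconformal extension $G:\D\to\D$. It is \emph{Weil--Petersson} if $G$ can be chosen so that $\mu_G=G_{\bar z}/G_z$ lies in $L^2(dA)$.

Every quasisymmetric $\varphi$ has a unique quasiconformal extension that is harmonic for the hyperbolic metric, and this extension is a smooth diffeomorphism of $\D$. We call it \emph{the harmonic extension} of $\varphi$. Existence is due to Markovi\'c \cite{Mar} and uniqueness to Li and Tam \cite{LT}; see also \cite[\S7]{BH}.

By a \emph{Sobolev map} we mean a continuous map $F:\D\to\D$ of class $W^{1,2}_{\rm loc}$. Quasiconformal maps are examples. For a Sobolev map put
\[
|\partial F|=\frac{\rho(F)}{\rho}|F_z|,\qquad
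|\db F|=\frac{\rho(F)}{\rho}|F_{\bar z}|,\qquad
\E(F)=\int_\D|\db F|^2\,dA\in[0,\infty].
\]

\begin{theorem}[{\cite[Theorems A and B]{DMM}}]\label{main}
Let $\varphi$ be a quasisymmetric circle homeomorphism with harmonic extension $\Phi$. The following are equivalent:
\[
\text{\rm(a) $\varphi$ is Weil--Petersson;}\qquad
\text{\rm(b) }\E(\Phi)<\infty;\qquad
\text{\rm(c) }\int_\D|\mu_\Phi|^2\,dA<\infty.
\]
\end{theorem}

\subsection*{Previous proofs}
We know of two. Diaf, Markovi\'c and Mesbah \cite{DMM} start from the Douady--Earle extension, whose Beltrami coefficient is square-integrable by a theorem of Cui \cite{Cui}. They bound two derivatives of this coefficient and approximate it by coefficients invariant under cocompact Fuchsian groups. They then apply the Eells--Sampson theorem on closed surfaces. The passage to the limit uses Schauder estimates and convergence theorems for the Beltrami equation and for harmonic extensions. This also shows that $\Phi$ minimizes $\E$ among smooth quasiconformal extensions whose coefficient is square-integrable and has bounded hyperbolic $C^2$ norm \cite[Theorem C]{DMM}.

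Martin and Yao \cite[Theorem A]{MY} start from the theorem that the Weil--Petersson class is closed under inversion (see \cite{Cui,TT}), and minimize $\E$ over monotone Sobolev extensions. They prove compactness up to the boundary and show that a limit sends no interior point to the circle. Harmonic replacement shows that the minimizer is a harmonic diffeomorphism. A Schwarz--Bochner argument shows that it is quasiconformal, and hence equal to $\Phi$. Their method also constructs $\Phi$, gives uniqueness of the minimizer in the monotone class, and bounds its dilatation explicitly. We do not reprove those further results.

\subsection*{What is new}
Our contribution is a simpler proof of Theorem~\ref{main}. It has two ingredients. The first is a direct proof, by truncation, of the following statement.

\begin{theorem}\label{min}
Let $\Phi$ be a quasiconformal harmonic diffeomorphism of $\D$, and let $G$ be a Sobolev map with $\sup_\D\dist(\Phi,G)<\infty$. Then $\E(\Phi)\le\E(G)$. In particular, this holds for every quasiconformal $G$ with the same boundary values as $\Phi$.
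\end{theorem}

This contains \cite[Theorem C]{DMM}. For Weil--Petersson boundary values, the case of quasiconformal $G$ also follows from \cite{MY}. Here $G$ must be at bounded distance from $\Phi$, but it need not be smooth, monotone or orientation preserving. The proof compares $G$ with an explicit family of maps. It solves no auxiliary equation or minimization problem and needs no elliptic estimates.

The second ingredient is to apply Theorem~\ref{min} twice, to $\varphi^{-1}$ and then to $\varphi$. This removes the need for Cui's theorem and for closure under inversion. The latter comes out as a by-product.

The existence of harmonic extensions is already needed to state Theorem~\ref{main}. It holds for all quasisymmetric maps and carries no integrability information. Apart from it, we use only basic Sobolev calculus and the textbook facts in Section~\ref{facts}.

\subsection*{Sources of the ideas}
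The functional $\E$ was introduced in this setting by Z.~Li; see \cite{Yao}. The plan of combining its minimality with Wan's bound $|\partial\Phi|\ge1$ is from \cite{DMM}. Identity \eqref{inverse} below is familiar from \cite{AIMO} and is used for the same purpose in \cite{MY}. Our truncation is a version for maps of Stampacchia's proof of the weak maximum principle. The convexity behind it is the one used to compare two harmonic maps in \cite{JK,SY2,LT}.

\section{Standard facts}\label{facts}

Distances, norms, the inner product $\alpha\cdot\beta$ of $1$-forms, $\dv$ and $\Delta=\dv d$ all refer to the hyperbolic metric. Direct computation gives
\begin{equation}\label{rho}
\Delta\log\rho=1,\qquad |d\log\rho|=|z|<1 .
\end{equation}
A Sobolev map $F$ has energy density $|dF|^2=2|\partial F|^2+2|\db F|^2$ and Jacobian $J_F=|\partial F|^2-|\db F|^2$.

\subsection*{The Jacobian is a null Lagrangian}
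If two Sobolev maps $F,G$ agree outside a compact set, then $\int_\D(J_G-J_F)\,dA=0$. For smooth maps this is Stokes' theorem, since $J_F\,dA=F^*dA$ and the area form is exact. In general, mollify both maps on a closed disk whose interior contains the compact set, and use convergence in $C^0\cap W^{1,2}$. Since $4|\db F|^2=|dF|^2-2J_F$, such a pair satisfies
\begin{equation}\label{null}
4\int_\D\bigl(|\db G|^2-|\db F|^2\bigr)\,dA=\int_\D\bigl(|dG|^2-|dF|^2\bigr)\,dA .
\end{equation}

\subsection*{Quasiconformal maps}
See \cite{AIM} for the basic theory. Let $G:\D\to\D$ be quasiconformal and $F=G^{-1}$. Almost everywhere, $|\db F|^2=J_F\,|\mu_F|^2/(1-|\mu_F|^2)$ and $|\mu_F|=|\mu_G|\circ F$. Changing variables gives
\begin{equation}\label{inverse}
\E(G^{-1})=\int_\D\frac{|\mu_G|^2}{1-|\mu_G|^2}\,dA .
\end{equation}

Two quasiconformal self-maps $G,\Phi$ of $\D$ with the same boundary values are at bounded distance, a fact that goes back to Teichm\"uller. Indeed, the $K$-quasiconformal self-maps $f$ of $\D$ that fix the circle pointwise form a compact family, so $\dist(0,f(0))\le C(K)$. The family is invariant under conjugation by automorphisms of $\D$, so $\dist(w,f(w))\le C(K)$ for every $w$. Now take $f=G\circ\Phi^{-1}$. Thus the last sentence of Theorem~\ref{min} follows from the rest of it.

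\subsection*{Harmonic maps}
When convenient we identify the target with the hyperboloid
\[
\{x\in\mathbb R^3:\langle x,x\rangle=-1,\ x_0>0\},\qquad \langle x,x\rangle=-x_0^2+x_1^2+x_2^2,
\]
with $0\in\D$ corresponding to $(1,0,0)$. The harmonic map equation then reads
\begin{equation}\label{harm}
\Delta\Phi=|d\Phi|^2\,\Phi .
\end{equation}
Wherever $|\partial\Phi|\ne0$, a harmonic map satisfies the Bochner identity \cite{SY1}
\begin{equation}\label{bochner}
\Delta\log|\partial\Phi|=|\partial\Phi|^2-|\db\Phi|^2-1 .
\end{equation}

The next lemma is due to Wan \cite{Wan}. For completeness we include a proof, by the Omori--Yau perturbation argument.

\begin{lemma}\label{wan}
An orientation-preserving harmonic diffeomorphism $\Phi$ of $\D$ onto itself satisfies $|\partial\Phi|\ge1$. Consequently $|\mu_\Phi|\le|\db\Phi|$.
\end{lemma}

\begin{proof}
Put $h=|\partial\Phi|$. Since $J_\Phi>0$, we have $h>0$ and $|d\Phi|\le2h$. The function $\psi=\log\Phi_0=\log\cosh\dist(0,\Phi)$ is nonnegative and tends to $\infty$ at the circle. It satisfies $|d\psi|\le|d\Phi|\le 2h$ and, by \eqref{harm}, $\Delta\psi\le|d\Phi|^2\le4h^2$.

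For $t>0$ the function $h+t\psi$ attains its minimum. At a minimum point $dh=-t\,d\psi$, so $|d\log h|\le2t$, and \eqref{bochner} gives
\[
0\le\frac{\Delta h+t\Delta\psi}{h}\le h^2-1+4t^2+4th=(h+2t)^2-1 .
\]
Thus $h\ge1-2t$ at that point, and so $h+t\psi\ge1-2t$ everywhere. Let $t\to0$.
\end{proof}

\section{Proof of Theorem \ref{min}}

We may assume $\E(G)<\infty$. Put $r=\dist(\Phi,G)$ and $k=\|\mu_\Phi\|_\infty<1$, and fix $M>0$ with $r\le M$. Formulas involving derivatives hold almost everywhere.

\subsection*{Step 1: polar coordinates around $\Phi$}
On the open set $U=\{r>0\}$ write, in the hyperboloid model,
\[
G=\cosh r\;\Phi+\sinh r\;e ,
\]
where $e$ is a unit tangent vector at $\Phi$. Let $n$ be $e$ rotated by a right angle. Then $r,e,n$ are smooth functions of the pair of distinct points $(\Phi,G)$, so they are continuous and of class $W^{1,2}_{\rm loc}$ on $U$.

Define the $1$-forms $\alpha=\langle d\Phi,e\rangle$, $\beta=\langle d\Phi,n\rangle$ and $\theta=\langle de,n\rangle$. Since $(\Phi,e,n)$ is a Lorentz orthonormal frame,
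\begin{equation}\label{frame}
d\Phi=\alpha\,e+\beta\,n,\qquad de=\alpha\,\Phi+\theta\,n .
\end{equation}
The hypotheses on $\Phi$ enter through the two relations
\begin{equation}\label{two}
\dv\alpha=\beta\cdot\theta,\qquad |\beta|\ge1-k .
\end{equation}
For the first, the product rule and \eqref{frame} give $\dv\alpha=\langle\Delta\Phi,e\rangle+\beta\cdot\theta$, and $\langle\Delta\Phi,e\rangle=0$ by \eqref{harm}. For the second, $|\beta|$ is at least the smaller singular value of $d\Phi$. This equals $|\partial\Phi|(1-|\mu_\Phi|)$, which is at least $1-k$ by Lemma~\ref{wan}.

Let $s$ be a continuous $W^{1,2}_{\rm loc}$ function on $U$, and put $G_s=\cosh s\;\Phi+\sinh s\;e$. In particular $G_r=G$. By \eqref{frame},
\[
dG_s=(\alpha+ds)(\sinh s\;\Phi+\cosh s\;e)+(\cosh s\;\beta+\sinh s\;\theta)\,n .
\]
The two vectors on the right are orthonormal, so
\begin{equation}\label{density}
|dG_s|^2=|\alpha+ds|^2+Q(s),\qquad\text{where } Q(t)=|\cosh t\;\beta+\sinh t\;\theta|^2 .
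\end{equation}
Differentiate $Q$ and complete the square. For $t\ge0$, using \eqref{two} in the last line, we get
\begin{equation}\label{Q}
\begin{aligned}
Q'(t)&=\sinh 2t\;\bigl(|\beta|^2+|\theta|^2\bigr)+2\cosh 2t\;\beta\cdot\theta\\
&=2\,\beta\cdot\theta+2|\beta|^2\tanh t+\sinh 2t\;\bigl|\theta+\tanh t\;\beta\bigr|^2\\
&\ge2\dv\alpha+2(1-k)^2\tanh t .
\end{aligned}
\end{equation}

\subsection*{Step 2: truncation}
For $\delta>0$ define the barrier
\[
b=\delta\rho^{\varepsilon},\qquad\text{where }\varepsilon=(1-k)^2\,\frac{\tanh M}{2M}\in(0,1).
\]
By \eqref{rho} and the concavity of $\tanh$ on $[0,M]$,
\begin{equation}\label{barrier}
\Delta b=(\varepsilon+\varepsilon^2|z|^2)\,b\le2\varepsilon b\le(1-k)^2\tanh b\qquad\text{wherever } b\le M .
\end{equation}
Since $r$ is bounded, while $b$ is positive and tends to $\infty$ at the circle, the set $S=\{r\ge b\}$ is a compact subset of $U$. Define
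\[
F_\delta=G_{\min(r,b)}\ \text{ on } U,\qquad F_\delta=G\ \text{ on }\D\setminus S .
\]
The two definitions agree on the overlap of these open sets, so $F_\delta$ is a Sobolev map. Geometrically, $F_\delta(z)$ is the point nearest to $G(z)$ in the closed ball of radius $b(z)$ about $\Phi(z)$.

Put $u=\max(r-b,0)$. We claim that on $U$
\begin{equation}\label{pointwise}
|dG|^2-|dF_\delta|^2\ \ge\ |du|^2+2\dv\bigl(u\,(\alpha+db)\bigr).
\end{equation}
On $\{r\le b\}$ both sides vanish almost everywhere, because $F_\delta=G$ and $u=0$ there. On $\{r>b\}$ we have $b<M$, so \eqref{Q} and \eqref{barrier} give $Q'(t)\ge2\dv(\alpha+db)$ for all $t\ge b$. On that set $r=b+u$, and \eqref{density} yields
\begin{align*}
|dG|^2-|dF_\delta|^2&=|\alpha+db+du|^2-|\alpha+db|^2+Q(b+u)-Q(b)\\
&\ge|du|^2+2\,du\cdot(\alpha+db)+2u\dv(\alpha+db).
\end{align*}
This proves \eqref{pointwise}.

The form $u(\alpha+db)$ is of class $W^{1,2}$ with compact support in $U$, so its divergence has integral zero. Also $F_\delta=G$ outside $S$. Integrating \eqref{pointwise} and using \eqref{null}, we obtain
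\begin{equation}\label{key}
\E(F_\delta)+\frac14\int_\D|du|^2\,dA\le\E(G).
\end{equation}

\subsection*{Step 3: the limit $\delta\to0$}
Return to the disk model. Since $\dist(F_\delta,\Phi)\le\delta\rho^\varepsilon$, we have $F_\delta\to\Phi$ and $\rho(F_\delta)\to\rho(\Phi)$ locally uniformly. The derivatives $(F_\delta)_{\bar z}$ therefore converge to $\Phi_{\bar z}$ as distributions. They are bounded in $L^2(dx\,dy)$ by \eqref{key}, so they converge weakly in $L^2$. Hence $\rho(F_\delta)(F_\delta)_{\bar z}\to\rho(\Phi)\Phi_{\bar z}$ weakly in $L^2(dx\,dy)$ on every compact set. By weak lower semicontinuity of the norm, and exhausting $\D$ by compact sets,
\begin{equation}\label{lsc}
\E(\Phi)\le\liminf_{\delta\to0}\E(F_\delta)\le\E(G).
\end{equation}
This proves Theorem~\ref{min}.\qed

\section{Proof of Theorem \ref{main}}

Lemma~\ref{wan} gives (b)$\Rightarrow$(c), and (c)$\Rightarrow$(a) holds by definition.

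Assume (a), and let $G$ be a quasiconformal extension of $\varphi$ with $\mu_G\in L^2(dA)$. Let $\Psi$ be the harmonic extension of $\varphi^{-1}$. The quasiconformal maps $\Psi$ and $G^{-1}$ have the same boundary values. By Lemma~\ref{wan}, Theorem~\ref{min} and \eqref{inverse},
\[
\int_\D|\mu_\Psi|^2\,dA\le\E(\Psi)\le\E(G^{-1})\le\frac1{1-\|\mu_G\|_\infty^2}\int_\D|\mu_G|^2\,dA<\infty .
\]
In particular, $\varphi^{-1}$ is Weil--Petersson. The quasiconformal maps $\Phi$ and $\Psi^{-1}$ also have the same boundary values. By Theorem~\ref{min} and \eqref{inverse} again,
\[
\E(\Phi)\le\E(\Psi^{-1})\le\frac1{1-\|\mu_\Psi\|_\infty^2}\int_\D|\mu_\Psi|^2\,dA<\infty .
\]
This is (b).\qed

\section{A by-product: stability}

The gradient term in \eqref{key} was not needed above. Keeping it gives a stability estimate with an absolute constant.

\begin{proposition}
Under the hypotheses of Theorem~\ref{min},
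\[
\E(\Phi)+\frac1{16}\int_\D\dist(\Phi,G)^2\,dA\le\E(G).
\]
In particular, if $\E(G)=\E(\Phi)<\infty$, then $G=\Phi$.
\end{proposition}

\begin{proof}
We may assume $\E(G)<\infty$. Since $u$ has compact support, \eqref{rho} gives
\[
\int_\D u^2\,dA=\int_\D u^2\,\Delta\log\rho\,dA=-2\int_\D u\,du\cdot d\log\rho\;dA\le2\|u\|_{2}\,\|du\|_{2}.
\]
This is McKean's inequality $\|u\|_2^2\le4\|du\|_2^2$ \cite{McK}. So \eqref{key} implies $\E(F_\delta)+\frac1{16}\|u\|_2^2\le\E(G)$. As $\delta$ decreases to $0$, $u$ increases to $r$. Now apply monotone convergence and the first inequality in \eqref{lsc}.
\end{proof}

\begin{thebibliography}{AIMO}

\bibitem[AIM]{AIM} K. Astala, T. Iwaniec and G. Martin, \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton University Press, 2009.

\bibitem[AIMO]{AIMO} K. Astala, T. Iwaniec, G. Martin and J. Onninen, \emph{Extremal mappings of finite distortion}, Proc. London Math. Soc. 91 (2005), 655--702.

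\bibitem[BH]{BH} Y. Benoist and D. Hulin, \emph{Harmonic quasi-isometries of pinched Hadamard surfaces are injective}, Tunis. J. Math. 4 (2022), 307--328.

\bibitem[Cui]{Cui} G. Cui, \emph{Integrably asymptotic affine homeomorphisms of the circle and Teichm\"uller spaces}, Sci. China Ser. A 43 (2000), 267--279.

\bibitem[DMM]{DMM} F. Diaf, V. Markovi\'c and A. Mesbah, \emph{Harmonic extension of Weil--Petersson circle homeomorphisms}, arXiv:2606.11141 (2026).

\bibitem[JK]{JK} W. J\"ager and H. Kaul, \emph{Uniqueness and stability of harmonic maps and their Jacobi fields}, Manuscripta Math. 28 (1979), 269--291.

\bibitem[LT]{LT} P. Li and L.-F. Tam, \emph{Uniqueness and regularity of proper harmonic maps}, Ann. of Math. 137 (1993), 167--201; part II, Indiana Univ. Math. J. 42 (1993), 591--635.

\bibitem[Mar]{Mar} V. Markovi\'c, \emph{Harmonic maps and the Schoen conjecture}, J. Amer. Math. Soc. 30 (2017), 799--817.

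\bibitem[MY]{MY} G. Martin and C. Yao, \emph{Integrable distortion I: Weil--Petersson circle homeomorphisms and the Schoen conjecture}, arXiv:2610.25580 (2026).

\bibitem[McK]{McK} H. P. McKean, \emph{An upper bound to the spectrum of $\Delta$ on a manifold of negative curvature}, J. Differential Geom. 4 (1970), 359--366.

\bibitem[SY1]{SY1} R. Schoen and S.-T. Yau, \emph{On univalent harmonic maps between surfaces}, Invent. Math. 44 (1978), 265--278.

\bibitem[SY2]{SY2} R. Schoen and S.-T. Yau, \emph{Compact group actions and the topology of manifolds with non-positive curvature}, Topology 18 (1979), 361--380.

\bibitem[TT]{TT} L. Takhtajan and L.-P. Teo, \emph{Weil--Petersson metric on the universal Teichm\"uller space}, Mem. Amer. Math. Soc. 183 (2006), no. 861.

\bibitem[Wan]{Wan} T. Y. H. Wan, \emph{Constant mean curvature surface, harmonic maps, and universal Teichm\"uller space}, J. Differential Geom. 35 (1992), 643--657.

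\bibitem[Yao]{Yao} G. Yao, \emph{$\bar\partial$-energy integral and harmonic mappings}, Proc. Amer. Math. Soc. 131 (2003), 2271--2277.

\end{thebibliography}

\end{document}
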